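# A Counting Proof of the Restriction Formula for Motions of Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A motion of a graph in the plane assigns a multiplicity to each NAC-coloring of the graph. Grasegger, Legerský and Schicho proved a formula that describes these multiplicities under restriction to a subgraph. We give a shorter proof by showing that both sides count the same finite set. We also determine the multiplicities for 4-cycles without a case distinction, and recover the classification of the motions of $K_{3,3}$ by hand.

---

A generically rigid graph may still move in the plane if its edge lengths are special. By [4], a connected graph has flexible edge lengths precisely when it has a NAC-coloring. To classify the motions, Grasegger, Legerský and Schicho [5] measure the contribution of a NAC-coloring $\delta$ to a motion $\mathcal C$ by an integer $\mu(\delta,\mathcal C)$. Their main theorem [5, Theorem 3.3], which we call the *restriction formula*, relates these integers to those of a subgraph. It supplies the linear equations on which their classification method rests.

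The proof in [5] first establishes an identity between so-called gaps for each valuation. This takes a case distinction, a chain of intermediate colorings, an identification of the extensions that contribute, and a telescoping sum. The identities are then added and regrouped by ramification. We know of no other published proof. A related analysis on the sphere [3] uses boundary divisors of moduli spaces of stable curves.

We show that $\mu(\delta,\mathcal C)$ is the number of *balls* of the function field that contain exactly the red edge vectors. Restricting to a subgraph then means intersecting a ball with a subfield, and the formula follows from one count. No identity between gaps is needed. The only external input is the fundamental equality for valuations, which [5] uses as well. The coloring of edges by a threshold comes from [4], and replacing a difference by the number of thresholds inside it is the familiar layer-cake principle.

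Section 1 recalls the definitions, and Section 2 contains the complete proof of the restriction formula. The remaining sections shorten two further parts of [5]. Section 3 replaces the case analysis and the appendix on 4-cycles by a look at the quadrilateral cubic of Darboux [1]. Section 4 treats $K_{3,3}$ as an example.

## 1 Preliminaries

All graphs are connected and have at least one edge. The definitions in this section are those of [4, 5].

**Definition 1.1.** Let $\lambda\colon E_G\to\mathbb R_+$ be edge lengths of a graph $G$, and fix an edge $\bar u\bar v$. An *algebraic motion* of $(G,\lambda)$ is an irreducible complex curve $\mathcal C$ in the solution set of

$$
\begin{gathered}
(x_{\bar u},y_{\bar u})=(0,0),\qquad (x_{\bar v},y_{\bar v})=(\lambda_{\bar u\bar v},0),\\
(x_u-x_v)^2+(y_u-y_v)^2=\lambda_{uv}^2\quad\text{for } uv\in E_G .
\end{gathered}\tag{1}
$$

For vertices $u,v$, consider the following elements of the function field $F(\mathcal C)$:

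$$
W_{u,v}=(x_v-x_u)+\mathrm i(y_v-y_u),\qquad Z_{u,v}=(x_v-x_u)-\mathrm i(y_v-y_u).
$$

For an edge $e$ we write $W_e$ and $Z_e$ when the sign does not matter. We have $W_{u,v}Z_{u,v}=\lambda_{uv}^2$ on edges. Both $W$ and $Z$ are additive along paths, so they sum to zero along every cycle.

Let $\operatorname{Val}(\mathcal C)$ be the set of valuations of $F(\mathcal C)$ that are trivial on $\mathbb C$ and have value group $\mathbb Z$. We put $\nu(0)=\infty$.

**Definition 1.2.** A *NAC-coloring* of $G$ is a surjective map $\delta\colon E_G\to\{\text{red},\text{blue}\}$ such that no cycle has exactly one red edge or exactly one blue edge. They form the set $\operatorname{NAC}_G$. Swapping the colors gives the *conjugate* coloring. For $\delta\in\operatorname{NAC}_G$ and $\nu\in\operatorname{Val}(\mathcal C)$, set

$$
\operatorname{gap}(\delta,\nu)=\max\Bigl\{0,\ \min_{e\text{ red}}\nu(W_e)-\max_{e\text{ blue}}\nu(W_e)\Bigr\},
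\qquad
\mu(\delta,\mathcal C)=\sum_{\nu\in\operatorname{Val}(\mathcal C)}\operatorname{gap}(\delta,\nu).
$$

The coloring $\delta$ is *active* if some valuation is larger on every red $W_e$ than on every blue one, that is, if $\mu(\delta,\mathcal C)>0$.

The sum is finite because each $W_e$ has finitely many zeros and poles. Fixing a different edge multiplies all $W_e$ by a common nonzero function, which changes no gap. Hence, when we project to a subgraph $G'$, we may assume that the fixed edge lies in $G'$.

If the projection $f\colon\mathcal C\to\mathcal C'$ maps $\mathcal C$ dominantly to an algebraic motion $\mathcal C'$ of $G'$, then $F(\mathcal C')$ is a subfield of $F(\mathcal C)$. It contains $W_e$ for all $e\in E_{G'}$, and $\deg f=[F(\mathcal C):F(\mathcal C')]$.

We use the following textbook result. Residue degrees do not appear in it because $\mathbb C$ is algebraically closed.

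**Theorem 1.3** (Fundamental equality, [7, Section 3.1 and Theorem 3.1.11]). *Every $\nu\in\operatorname{Val}(\mathcal C)$ restricts on $F(\mathcal C')$ to $r_\nu\nu'$ for a unique $\nu'\in\operatorname{Val}(\mathcal C')$ and a unique positive integer $r_\nu$. For each $\nu'$, the sum of $r_\nu$ over all $\nu$ lying above $\nu'$ equals $\deg f$.*

## 2 Balls and restrictions to subgraphs

In this section we identify the objects that $\mu$ counts and deduce the restriction formula.

**Definition 2.1.** A *ball* of $\mathcal C$ is a set

$$
B=B(\nu,k)=\{x\in F(\mathcal C):\nu(x)>k\},\qquad \nu\in\operatorname{Val}(\mathcal C),\ k\in\mathbb Z .
$$

Its coloring $\delta_B$ makes an edge $e$ red if $W_e\in B$, and blue otherwise.

A ball is an additive group. It determines the pair $(\nu,k)$, since $\{x:xB\subseteq B\}$ is the valuation ring of $\nu$.

**Lemma 2.2.** *Each $\delta\in\operatorname{NAC}_G$ is the coloring of exactly $\mu(\delta,\mathcal C)$ balls. Every surjective $\delta_B$ is a NAC-coloring.*

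*Proof.* The ball $B(\nu,k)$ has coloring $\delta$ if and only if

$$
\max_{e\text{ blue}}\nu(W_e)\le k<\min_{e\text{ red}}\nu(W_e).
$$

Exactly $\operatorname{gap}(\delta,\nu)$ integers $k$ satisfy this, which proves the first claim.

The second claim is known from [4], and we include the argument. Put $B^*=B(\nu,-k-1)$. Since $\nu(Z_e)=-\nu(W_e)$, the edge $e$ is blue if and only if $Z_e\in B^*$. A vanishing sum cannot have exactly one term outside an additive group. Apply this along a cycle to the $W_e$ and $B$, and to the $Z_e$ and $B^*$. $\square$

**Lemma 2.3.** *The assignment $B\mapsto B\cap F(\mathcal C')$ maps balls of $\mathcal C$ to balls of $\mathcal C'$, and every ball of $\mathcal C'$ has exactly $\deg f$ preimages.*

*Proof.* If $\nu$ restricts to $r_\nu\nu'$, then

$$
B(\nu,k)\cap F(\mathcal C')=B(\nu',\lfloor k/r_\nu\rfloor).
$$

So $B(\nu',k')$ has $r_\nu$ preimages for each $\nu$ above $\nu'$. These numbers add up to $\deg f$ by Theorem 1.3. $\square$

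**Theorem 2.4** (Restriction formula, [5, Theorem 3.3]). *Let $\mathcal C$ be an algebraic motion of $(G,\lambda)$, let $G'$ be a subgraph of $G$, and let $f\colon\mathcal C\to\mathcal C'$ be the projection to an algebraic motion $\mathcal C'$ of $G'$. Then for every $\delta'\in\operatorname{NAC}_{G'}$,*

$$
\sum_{\substack{\delta\in\operatorname{NAC}_G\\ \delta|_{E_{G'}}=\delta'}}\mu(\delta,\mathcal C)=\mu(\delta',\mathcal C')\cdot\deg f .
$$

*Proof.* We count the balls $B$ of $\mathcal C$ whose coloring restricts to $\delta'$. Such a coloring is surjective, so by Lemma 2.2 the count is the left-hand side.

For $e\in E_{G'}$ we have $W_e\in F(\mathcal C')$. Hence the condition says that $B\cap F(\mathcal C')$ is one of the $\mu(\delta',\mathcal C')$ balls of $\mathcal C'$ with coloring $\delta'$. By Lemma 2.3 the count is the right-hand side. $\square$

In particular, a NAC-coloring of $G'$ is active if and only if it extends to an active NAC-coloring of $G$.

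## 3 Active NAC-colorings of 4-cycles

To apply Theorem 2.4 to a 4-cycle, one needs the $\mu$-numbers of the 4-cycle. We read them off a plane cubic.

Let $C_4=(v_1,v_2,v_3,v_4)$. Its edge $j$ is $v_jv_{j+1}$, with indices modulo 4. This edge has length $\lambda_j$, and we put $W_j=W_{v_j,v_{j+1}}$. The NAC-colorings are the six colorings with two red edges. Following [5], a NAC-coloring has *type* $O$, $L$ or $R$ if edge 1 shares its color with edge 3, 4 or 2, respectively.

The cycle equations $\sum W_j=0$ and $\sum\lambda_j^2/W_j=0$ lead to the cubic

$$
\Gamma\colon\quad \sum_{j=1}^4\lambda_j^2\prod_{l\ne j}w_l=0
\qquad\text{in the plane}\qquad
\{w_1+w_2+w_3+w_4=0\}\subset\mathbb P^3 .
$$

The map $(W_1:W_2:W_3:W_4)$ identifies the solutions of (1) with the points of $\Gamma$ that have no zero coordinate. For its inverse, scale the point so that the fixed edge has $W_j=\lambda_j$, and recover each $Z_j$ as $\lambda_j^2/W_j$.

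For $\delta\in\operatorname{NAC}_{C_4}$, let $P_\delta$ be the point of the plane whose two red coordinates vanish. The line $w_j=0$ meets $\Gamma$ exactly in the three points $P_\delta$ for which edge $j$ is red. Thus the algebraic motions of $C_4$ correspond to the irreducible components of $\Gamma$.

**Theorem 3.1** (cf. [5, Theorem 3.7]). *Each $P_\delta$ lies on exactly one component of $\Gamma$. We have $\mu(\delta,\mathcal C)=1$ for the corresponding motion $\mathcal C$, and $\mu(\delta,\mathcal C)=0$ for all other motions.*

*Proof.* Let $a,b$ be the red edges and $c,d$ the blue ones. Use the affine coordinates $s=w_a/w_c$ and $t=w_b/w_c$, which are centered at $P_\delta$. Then $w_d/w_c=-(1+s+t)$, and $\Gamma$ has the equation

$$
(1+s+t)(\lambda_b^2s+\lambda_a^2t+\lambda_c^2st)=\lambda_d^2st .
$$

Its linear part is nonzero. So $P_\delta$ is a smooth point and lies on a single component.

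A valuation with positive gap must satisfy $\nu(s),\nu(t)>0$, which means that it is centered at $P_\delta$. The component through $P_\delta$ has exactly one such valuation, and the others have none. For this valuation $\nu(1+s+t)=0$, so the gap is $\min\{\nu(s),\nu(t)\}$. This minimum is 1 because the point is smooth. $\square$

A type $T$ splits the edges into two pairs $\{a,b\}$ and $\{c,d\}$. Let $D_T$ be the line $w_a+w_b=0$, which joins the two points $P_\delta$ of type $T$.

**Corollary 3.2.** *The line $D_T$ is a motion if and only if $\lambda_a=\lambda_b$ and $\lambda_c=\lambda_d$. Its active colorings are then the two of type $T$. Apart from such lines there is at most one motion, and all remaining NAC-colorings are active for it.*

*Proof.* On $D_T$ the cubic form equals $w_aw_c\bigl((\lambda_a^2-\lambda_b^2)w_c+(\lambda_c^2-\lambda_d^2)w_a\bigr)$. This gives the criterion.

A line contained in $\Gamma$ meets each of the four lines $w_j=0$ once, and does so in a point $P_\delta$. It therefore contains exactly two such points, with complementary red edges, so it is some $D_T$. A cubic has at most one component that is not a line. Theorem 3.1 now gives the active colorings. $\square$

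The motion $D_O$ consists of parallelograms. Along $D_L$ we have $v_2=v_4$, and along $D_R$ we have $v_1=v_3$. We obtain [5, Table 1] in the following form.

| Edge lengths | Lines in $\Gamma$ | Remaining motion | Its active types |
|---|---|---|---|
| all equal | $D_O,D_L,D_R$ | none | |
| $\lambda_1=\lambda_3\ne\lambda_2=\lambda_4$ | $D_O$ | antiparallelogram | $L,R$ |
| $\lambda_1=\lambda_4\ne\lambda_2=\lambda_3$ | $D_L$ | deltoid | $O,R$ |
| $\lambda_1=\lambda_2\ne\lambda_3=\lambda_4$ | $D_R$ | deltoid | $O,L$ |
| otherwise | none | general | $O,L,R$ |

In the second row, $v_4$ is the image of $v_2$ under the half-turn or the reflection that swaps $v_1$ and $v_3$. The half-turn gives $D_O$. Hence, in an antiparallelogram, one reflection swaps both pairs of opposite vertices.

Theorems 2.4 and 3.1 together yield the consistency condition of [5, Corollary 3.9].

**Corollary 3.3.** *Let $H$ be a 4-cycle of $G$, and suppose that the projection $f$ maps $\mathcal C$ to an algebraic motion of $H$. For $\delta'\in\operatorname{NAC}_H$, the sum of $\mu(\delta,\mathcal C)$ over all NAC-colorings $\delta$ extending $\delta'$ is $\deg f$ if $\delta'$ is active, and $0$ otherwise.*

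## 4 Classification of motions of $K_{3,3}$

Dixon [2] found two kinds of motions of $K_{3,3}$, and Walter and Husty [8] showed by computer algebra that there are no others. Kovalev and Orevkov [6] gave a proof with much lighter computations. In [5, Example 4.3] the result is derived from a computer enumeration, with the remark that the approach of [3] would avoid the computer. We give a short argument by hand.

**Theorem 4.1.** *Let $\mathcal C$ be an algebraic motion of $K_{3,3}$ with infinitely many injective real realizations. Then one of the following holds in all of these realizations.*

1. *(Dixon I) The two parts lie on two perpendicular lines.*
2. *(Dixon II) The two parts lie at vertices of two rectangles with common axes of symmetry.*

*Proof.* Let the parts be $p_1,p_2,p_3$ and $q_1,q_2,q_3$. We identify vertices with their positions in an injective real realization.

No two vertices of one part have constant distance. Indeed, suppose that $|q_1-q_2|$ is constant, and fix the edge $p_1q_1$. Then $q_2,p_2,p_3,q_3$ in turn lie on two circles with distinct centers, which leaves only finitely many realizations. In particular, every 4-cycle moves.

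Let $H_{ij}$ be the 4-cycle that avoids $p_i$ and $q_j$. Taking indices modulo 3, put

$$
m_{ij}=\langle p_{i+1}-p_{i+2},\,q_{j+1}-q_{j+2}\rangle .
$$

Up to sign, $2m_{ij}$ is the alternating sum of the squared edge lengths of $H_{ij}$. So $m_{ij}$ is constant, and it vanishes if $H_{ij}$ is a deltoid. The rows and columns of the matrix $M=(m_{ij})$ sum to zero. If $M=0$, the motion is Dixon I, so assume $M\neq0$.

*Step 1: the zeros of $M$.* Suppose that a row vanishes. Then the $q_j$ are collinear, say $q_3-q_1=t(q_2-q_1)$ with $t\ne0,1$. A nonzero row exhibits $t$ as a quotient of two constants. The identity

$$
|p_1-q_3|^2=(1-t)|p_1-q_1|^2+t|p_1-q_2|^2-t(1-t)|q_1-q_2|^2
$$

then makes $|q_1-q_2|$ constant, a contradiction. The same applies to columns. Hence each row and each column has at most one zero. After renumbering, $m_{ij}\ne0$ whenever $i\ne j$.

*Step 2: the active colorings.* In a NAC-coloring every 4-cycle has an even number of red edges. With colors in $\mathbb Z/2$, this gives $\delta(p_iq_j)=\alpha_i+\beta_j$. So, up to conjugation, the red edges are those with exactly one endpoint in $\{p_i\}$, $\{q_j\}$ or $\{p_i,q_j\}$. Let $a_i$, $b_j$ and $c_{ij}$ be the respective sums of the $\mu$-numbers of such a coloring and its conjugate.

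Suppose $c_{ij}>0$, and let $B=B(\nu,k)$ be a ball with one of these two colorings. The ends of each diagonal $pp'$ and $qq'$ of $H_{ij}$ are joined by a red path and also by a blue path. Hence $W_{p,p'},W_{q,q'}\in B$ and $Z_{p,p'},Z_{q,q'}\in B^*$. The constant

$$
\pm2m_{ij}=W_{p,p'}Z_{q,q'}+Z_{p,p'}W_{q,q'}
$$

therefore has positive valuation, so it is zero (compare [5, Proposition 2.1]). Thus $c_{ij}=0$ for $i\ne j$. We write $c_i=c_{ii}$.

*Step 3: the equations.* Let $\{i,j,l\}=\{1,2,3\}$. Adding the $\mu$-numbers according to the type of the restriction to $H_{ij}$ gives the three sums

$$
c_l,\qquad a_j+a_l+c_j,\qquad b_i+b_l+c_i ,
$$

where the first belongs to type $O$. By Corollaries 3.2 and 3.3, the nonzero sums are equal. Since $m_{ij}\ne0$, the cycle $H_{ij}$ is not a deltoid. By the table, it is an antiparallelogram if $c_l=0$.

If $c_1=c_2=0$, then $H_{13}$ and $H_{23}$ are antiparallelograms. Both $p_1$ and $p_2$ are then the mirror image of $p_3$ in the perpendicular bisector of $q_1q_2$, contradicting injectivity. By symmetry at most one $c_l$ vanishes, and we may assume $c_1,c_2>0$.

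The cycles $H_{31}$ and $H_{32}$ now give

$$
c_2=a_1+a_2+c_1,\qquad c_1=a_1+a_2+c_2 ,
$$

so $a_1=a_2=0$. Likewise $b_1=b_2=0$. Only type $O$ is then active on $H_{33}$, so this cycle is a parallelogram: $p_1+p_2=q_1+q_2$.

If also $c_3>0$, the same argument gives $p_1+p_3=q_1+q_3$ and $p_2+p_3=q_2+q_3$. This forces $p_1=q_1$, which is impossible. Hence $c_3=0$, and $H_{12}$ and $H_{21}$ are antiparallelograms.

*Step 4: the rectangles.* Let $\sigma$ be the reflection that swaps $p_2$ with $p_3$ and $q_1$ with $q_3$. Let $\tau$ be the reflection that swaps $p_1$ with $p_3$ and $q_2$ with $q_3$. The direct isometry $\tau\sigma$ sends $p_2$ to $p_1$ and $q_1$ to $q_2$. It is therefore the half-turn about the center of the parallelogram $H_{33}$, so the axes of $\sigma$ and $\tau$ are perpendicular. Each part lies in one orbit of the group generated by $\sigma$ and $\tau$, and the motion is Dixon II. $\square$

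## 5 Conclusion

The $\mu$-number of a NAC-coloring counts balls, and the restriction formula expresses that intersection with a subfield is $(\deg f)$-to-one on balls. Together with the smoothness of one cubic at six points, this proves the consistency condition behind the method of [5]. We have not revisited the computer-assisted application of that method to the seven-vertex graph $Q_1$.
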